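\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}

\begin{document}
\title{Doob--Meyer decomposition of submartingales\\ with several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak submartingales with $d\ge2$ parameters relative to a commuting filtration. Meyer's class (D) criterion turns out to fail for them: a bounded continuous potential of a Brownian filtration need not have a Doob--Meyer decomposition. We determine the exact regularity which restores it. The decomposition exists for all weak submartingales whose drift on a box with shortest side $r$ is at most $\varphi(r)$ if and only if $\int_0^1\varphi(r)(\log\frac1r)^{\lfloor d/2\rfloor-1}\frac{dr}r<\infty$.
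\end{abstract}

\section{Introduction}

The subject of this paper is the existence and uniqueness of the Doob--Meyer decomposition for submartingales indexed by $[0,1]^d$, $d\ge2$, relative to a filtration $\{\FF_z\}$ satisfying the commutation condition (F4) of Cairoli and Walsh.

For $d=1$ the problem was solved by Meyer \cite{M}. A right-continuous submartingale is the sum of a martingale and an integrable increasing process exactly when it is of class (D), that is, when its values at stopping times are uniformly integrable. In particular, every bounded potential is generated by an increasing process. For $d\ge2$, let $X(R)$ be the increment of $X$ over a box $R=(y,z]$. An adapted integrable process $X$ is a weak submartingale if its drift
\begin{equation}\label{drift}
D_X(R)=E(X(R)\mid\FF_y)
\end{equation}
is nonnegative for all $R$. One then looks for a decomposition
\begin{equation}\label{DM}
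X=M+A,
\end{equation}
where $M$ has zero drift and $A$ is the distribution function of a random measure.

Decompositions of processes with two indices go back to Cairoli \cite{C2}. Cairoli and Walsh \cite{CW} obtained (\ref{DM}) for the square of a square-integrable martingale, and Merzbach and Zakai \cite{MZ} constructed the dual predictable projection, which allows one to take $A$ predictable. General criteria in the plane were given by Brennan \cite{B}, Dozzi \cite{D} and Su\~ner Llabr\'es \cite{Su}, and for set-indexed processes in \cite{DIM,IM}. In these works one assumes that the Dol\'eans measure of $X$ is countably additive, or that one of two families is uniformly integrable. The first family consists of the sums $\sum_RD_X(R)$ over grids. The second consists of the increments of $X$ over random finite unions of boxes (this condition is sometimes also called class (D)).

Unlike Meyer's condition, none of these is a condition on the size of $X$, since an increment over a union of boxes is an alternating sum of arbitrarily many values of $X$. They leave open whether it is enough that the values of $X$ at stopping points be uniformly integrable, or even that $X$ be bounded and continuous. We have not found this question decided in the literature. We show that the answer is negative for every $d\ge2$, and we find how much regularity has to be added. Let $\varphi$ be a concave modulus of continuity and let $\ell(R)$ be the length of the shortest side of $R$. Our main result says that all weak submartingales such that
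\begin{equation}\label{mod}
D_X(R)\le\varphi(\ell(R))\quad\mbox{for every box }R
\end{equation}
admit a decomposition (\ref{DM}) if and only if
\begin{equation}\label{dini}
\int_0^1\varphi(r)\Big(\log\frac1r\Big)^{k-1}\,\frac{dr}r<\infty,\qquad k=\lfloor d/2\rfloor.
\end{equation}
Thus the exact condition for two and for three parameters is Dini's, and one further logarithm is needed with every second new parameter.

Sufficiency of (\ref{dini}) is proved in Section \ref{sec3}, under a moment hypothesis which is weaker than (\ref{mod}) and covers unbounded processes. The process $A$ is then continuous and square-integrable. As in Rao \cite{R}, we obtain it as a weak limit of discrete sums. To bound these sums, we remove the conditioning in (\ref{drift}) one coordinate at a time, using Garsia's inequality \cite{G} and chaining along doubly exponential scales (see \cite{Tal}). Each coordinate costs one logarithm. Only $k$ coordinates have to be treated, because among any two points of the cube there is one which exceeds the other in at most $k$ coordinates. A similar count produces the exponent $\lfloor d/2\rfloor$ in Seidel's proof \cite{Se} of the asymptotic upper bound theorem for polytopes.

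Necessity is proved in Section \ref{sec4}. If (\ref{dini}) fails, we construct in a Brownian filtration a bounded continuous potential whose drift satisfies (\ref{mod}), is not zero, and dominates the drift of no nonzero increasing process. The elementary planar step of the construction is the one in Carleson's counterexample for the bidisc \cite{Car}, in the recursive form given by Tao \cite{Tao}. We read it as one generation of critical percolation on the binary tree. We then run $k$ such percolations simultaneously, insert deterministic steps to obtain the modulus $\varphi$, and show that the resulting branching process dies out. For $k=1$ the extinction condition agrees with Lyons' criterion \cite{L} for percolation on trees.

\section{Preliminaries}

We fix $d\ge2$ and put $k=\lfloor d/2\rfloor$. The letter $c$ stands for constants depending only on $d$. The cube $T=[0,1]^d$ is ordered coordinatewise, and $\zero,\one$ are its least and greatest points. For $z\in T$ and $S\subset\{1,\dots,d\}$, the point $z^S$ is obtained from $z$ by replacing $z_i$ with $1$ for all $i\in S$.

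Let $(\Omega,\FF,P)$ be a complete probability space. Let $\{\FF_z,\,z\in T\}$ be an increasing family of sub-$\sigma$-fields containing the null sets, with $\FF_\one=\FF$. We write $E_z=E(\,\cdot\mid\FF_z)$, and $\|\cdot\|_p$ for the norm of $L^p(P)$. Except in Remark \ref{noF4}, we assume that
\begin{enumerate}
\item[(F4)] $E_yE_z=E_{y\wedge z}$ for all $y,z\in T$.
\end{enumerate}
If $z_i=t$ and all other coordinates of $z$ equal $1$, we write $\FF^i_t,E^i_t$ for $\FF_z,E_z$. By (F4), $E_z=E^1_{z_1}\cdots E^d_{z_d}$ for every $z\in T$.

A box is a nonempty set $R=(y,z]=\prod_i(y_i,z_i]$ with $y,z\in T$. We call $y$ its lower corner and put $\ell(R)=\min_i(z_i-y_i)$. The increment of a process $X$ over $R$ is
\[
X(R)=\sum_v(-1)^{\#\{i:\,v_i=y_i\}}X_v,
\]
where $v$ runs over the vertices of $R$. If hyperplanes parallel to the faces cut $R$ into boxes $R_1,\dots,R_N$, then by the tower property the drift (\ref{drift}) satisfies
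\begin{equation}\label{add}
D_X(R)=E_y\sum_{m=1}^ND_X(R_m).
\end{equation}

\begin{definition}
An adapted integrable process $X$ is a weak submartingale (resp.\ a weak martingale) if $D_X(R)\ge0$ (resp.\ $D_X(R)=0$) for every box $R$. It is of class (D) if the variables $X_\tau$ are uniformly integrable, where $\tau$ runs over the stopping points with finitely many values. A stopping point is a $T$-valued variable such that $\{\tau\le z\}\in\FF_z$ for all $z$.
\end{definition}

\begin{definition}
An increasing process is a process $A_z=\alpha((\zero,z])$, where $\alpha$ is a random measure on $(0,1]^d$ with integrable total mass. A weak submartingale $X$ has a Doob--Meyer decomposition if $X-A$ is a weak martingale for some adapted increasing process $A$.
\end{definition}

We do not ask that $A$ be predictable. This makes the negative result stronger, while in the positive result $A$ is continuous and adapted.

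\begin{definition}
A process $U$ is a potential if $(-1)^dU$ is a weak submartingale and $U_z=0$ whenever some coordinate of $z$ equals $1$.
\end{definition}

For a potential $U$ and $X=(-1)^dU$ we have $U_z=D_X((z,\one])$. By (\ref{add}), $U$ is then a nonnegative supermartingale for the order of $T$. A Doob--Meyer decomposition of $X$ is the same as a representation $U_z=E_zA((z,\one])$ with an adapted increasing process $A$.

A modulus is a continuous, concave, nondecreasing function $\varphi$ on $[0,1]$ with $\varphi(0)=0<\varphi(1)$. For $j\ge0$ and a weak submartingale $X$ we put
\[
p_j=2^{j+1},\qquad\delta_j=2^{1-2^j},\qquad
\theta_j=\sup_{\ell(R)\le\delta_j}\|D_X(R)\|_{p_j},\qquad
\rho_j=\sum_{l\ge j}p_l^k\,\theta_l .
\]
Two hypotheses on $X$ will be used.
\begin{enumerate}
\item[(H1)] $\rho_0<\infty$.
\item[(H2)] $D_X(R)\le\varphi(\ell(R))$ a.s.\ for every box $R$, where $\varphi$ is a given modulus.
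\end{enumerate}

\begin{remark}\label{series}
Let $b>1$. The integral of $r^{-1}(\log\frac1r)^{k-1}$ over $[b^{1-2^{j+1}},b^{1-2^j}]$ is comparable to $2^{kj}$. Since $\varphi$ is monotone, (\ref{dini}) is therefore equivalent to
\[
\sum_{j\ge0}2^{kj}\varphi(b^{1-2^j})<\infty .
\]
Taking $b=2$, we see that (H2) and (\ref{dini}) imply (H1). Hypothesis (H1) also holds if there are $K,\beta,\gamma>0$ such that $\|X_z-X_y\|_p\le Kp^\beta|z-y|^\gamma$ for all $p\ge2$ and $y,z\in T$. Indeed, in that case $\theta_j\le2^{d-1}Kp_j^\beta\delta_j^\gamma$.
\end{remark}

We will often use the inequality
\begin{equation}\label{union}
\Big\|\max_{m\le N}|V_m|\Big\|_p\le N^{1/p}\max_{m\le N}\|V_m\|_p .
\end{equation}
We also need Cairoli's inequality \cite{C1}, which is Doob's inequality applied in each coordinate: for finite $F\subset T$ and $V\in L^2$,
\begin{equation}\label{cairoli}
\Big\|\max_{z\in F}|E_zV|\Big\|_2\le2^d\|V\|_2 .
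\end{equation}

The first of the next two lemmas is Garsia's inequality \cite{G}. The second is an extinction estimate of the kind obtained by Agresti \cite{A}. We include the short proofs.

\begin{lemma}\label{garsia}
Let $p\ge2$, and let $\alpha_1,\dots,\alpha_N\in L^p$ be nonnegative and adapted to a filtration $\GG_1\subset\dots\subset\GG_N$. Put $Y_t=E(\sum_{s\ge t}\alpha_s\mid\GG_t)$. Then $\|\sum_t\alpha_t\|_p\le p\|\max_tY_t\|_p$.
\end{lemma}
\begin{proof}
Let $\sigma_t=\alpha_1+\dots+\alpha_t$ and $\sigma_0=0$. Then
\[
\sigma_N^p\le p\sum_s\sigma_s^{p-1}\alpha_s=p\sum_t(\sigma_t^{p-1}-\sigma_{t-1}^{p-1})\sum_{s\ge t}\alpha_s .
\]
Hence $E\sigma_N^p\le pE(\sigma_N^{p-1}\max_tY_t)$, and we conclude by H\"older's inequality.
\end{proof}

\begin{lemma}\label{branch}
Consider a branching process with one ancestor, in which the individuals of generation $j\ge0$ have independent numbers of children distributed as $\xi_j$. Suppose that $E\xi_j=\mu_j/\mu_{j+1}$ for some positive numbers $\mu_j$, and put $L_j=E\xi_j/P(\xi_j>0)$. Then the probability $q$ that generation $J$ is nonempty satisfies
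\[
\frac{\mu_0}q\ge\mu_J+\frac12\sum_{j<J}\mu_{j+1}(L_j-1).
\]
\end{lemma}
\begin{proof}
For $u\in[0,1]$ and $x\ge1$, let $g_u(x)=2xu/(2+(x-1)u)$. This function is concave in $x$, $g_u(1)=u$, and
\[
(1-u)(1-g_u(x))-(1-g_u(x+1))=\frac{x(x+1)u^3}{(2+(x-1)u)(2+xu)}\ge0 .
\]
By induction, $1-(1-u)^x\le g_u(x)$ for all integers $x\ge1$. Let $q_j$ be the probability that an individual of generation $j$ has a descendant in generation $J$, so that $q_J=1$ and $q_0=q$. Jensen's inequality, applied conditionally on $\{\xi_j>0\}$, gives
\[
q_j=E\big(1-(1-q_{j+1})^{\xi_j}\big)\le P(\xi_j>0)\,g_{q_{j+1}}(L_j)
=\frac{q_{j+1}E\xi_j}{1+(L_j-1)q_{j+1}/2}.
\]
Thus $\mu_j/q_j\ge\mu_{j+1}/q_{j+1}+\mu_{j+1}(L_j-1)/2$. It remains to sum over $j<J$.
\end{proof}

\section{Existence and uniqueness of the decomposition}\label{sec3}

Throughout this section $X$ is a weak submartingale satisfying (H1), and $D=D_X$. Let $G_j$ be the set of multiples of $\delta_j$ in $[0,1]$. Then $G_j\subset G_{j+1}$ and
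\begin{equation}\label{card}
\#G_{j+1}=2^{p_j-1}+1\le2^{p_j}.
\end{equation}
We denote by $\lceil t\rceil_j$ the least point of $G_j\cap[t,1]$, and apply this notation to points of $T$ coordinatewise.

\subsection{Moment estimates for partially conditioned sums}

We fix $n\ge0$. A grid box is a box with vertices in $G_n^d$, and a cell is a grid box all of whose sides have length $\delta_n$. For a union $H$ of cells we put
\[
a(H)=\sum_{C\subset H}D(C),
\]
the sum being over cells. These variables are nonnegative and belong to $L^{p_n}$. For a grid box $R$ with lower corner $y$ and for $S\subset\{1,\dots,d\}$, let
\[
a^S(R)=E_{y^S}\,a(R).
\]
For $0\le r\le d$ and $0\le j\le n$, let $b_r(j)$ be the maximum of $\|a^S(R)\|_{p_j}$ over all $S$ with $r$ elements and all grid boxes with $\ell(R)\le\delta_j$. By (\ref{add}) we have $a^\emptyset(R)=D(R)$, so $b_0(j)\le\theta_j$.

\begin{lemma}\label{moments}
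For $0\le j\le n$ we have $\sum_{l=j}^nb_k(l)\le8^k\rho_j$.
\end{lemma}
\begin{proof}
{\bf Step 1.} We prove that for $r\ge1$,
\begin{equation}\label{rec}
b_r(j)\le4p_j\sum_{l=j}^nb_{r-1}(l).
\end{equation}
Let $S$ have $r$ elements, and let $R=(y,z]$ be a grid box with $\ell(R)\le\delta_j$. Choose $i\in S$ and put $S'=S\setminus\{i\}$. For an interval $I\subset(y_i,z_i]$, write $R_I=\{x\in R:x_i\in I\}$. Below, $t$ ranges over $G_n\cap[y_i,z_i)$.

The variable $a(R_{(t,t+\delta_n]})$ is $\FF^i_t$-measurable. By (F4), so is $\alpha_t=E_{y^S}a(R_{(t,t+\delta_n]})$. Since $a^S(R)=\sum_t\alpha_t$, Lemma \ref{garsia} gives
\begin{equation}\label{useG}
\|a^S(R)\|_{p_j}\le p_j\big\|\max_tY_t\big\|_{p_j},\qquad Y_t=E^i_tE_{y^S}\,a(R_{(t,z_i]}).
\end{equation}
Put $t_j=z_i$, and $t_l=\lceil t\rceil_l\wedge z_i$ for $j<l\le n+1$. Then $t=t_{n+1}\le\dots\le t_j=z_i$, and all these points lie in $G_n$. The intervals $I_l(t)=(t_{l+1},t_l]$, $j\le l\le n$, partition $(t,z_i]$. We disregard the empty ones.

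We have $\ell(R_{I_l(t)})\le\delta_l$. For $l=j$ this follows from $\ell(R)\le\delta_j$, and for $l>j$ from $\lceil t\rceil_l-t<\delta_l$. Moreover, $I_l(t)$ is determined by $\lceil t\rceil_{l+1}$, so by (\ref{card}) it takes at most $2^{p_l}$ values as $t$ varies. By (\ref{union}), the variable $V_l=\max_ta^{S'}(R_{I_l(t)})$ satisfies
\[
\|V_l\|_{p_j}\le\|V_l\|_{p_l}\le2b_{r-1}(l).
\]
By (F4), $a^{S'}(R_{I_l(t)})=E^i_{t_{l+1}}E_{y^S}\,a(R_{I_l(t)})$. Since $t\le t_{l+1}$, it follows that
\[
Y_t=E^i_t\sum_{l=j}^na^{S'}(R_{I_l(t)})\le E^i_t\sum_{l=j}^nV_l .
\]
The constant in Doob's inequality in $L^{p_j}$ is at most $2$. Together with (\ref{useG}), this proves (\ref{rec}).

{\bf Step 2.} For $s\ge0$ we have $\sum_{l\le m}p_l^{s+1}\le2p_m^{s+1}$. Hence, by (\ref{rec}),
\[
\sum_{l=j}^np_l^s\,b_r(l)\le4\sum_{m=j}^nb_{r-1}(m)\sum_{l=j}^mp_l^{s+1}\le8\sum_{m=j}^np_m^{s+1}b_{r-1}(m).
\]
We apply this $k$ times, starting from $r=k$, $s=0$, and then use $b_0(l)\le\theta_l$.
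\end{proof}

\subsection{Energy estimate}

Let $\mathcal H^i_j$ be the family of slabs $\{x\in(0,1]^d:t<x_i\le t+\delta_j\}$, where $t\in G_j\setminus\{1\}$.

\begin{proposition}\label{energy}
For $1\le i\le d$ and $0\le j\le n$,
\begin{equation}\label{en}
\|a((0,1]^d)\|_2\le c\rho_0,\qquad\sum_{H\in\mathcal H^i_j}E\,a(H)^2\le c\rho_0\rho_j .
\end{equation}
\end{proposition}
\begin{proof}
{\bf Step 1.} We first reduce the number of coordinates to $k$. For $z\in T$ and $S\subset\{1,\dots,d\}$, put
\[
O_S(z)=\{x\in(0,1]^d:x_m>z_m\mbox{ for all }m\notin S\}.
\]
Let $C,C'$ be cells with lower corners $z,z'$. The sets $\{m:z'_m<z_m\}$ and $\{m:z_m<z'_m\}$ are disjoint, so one of them has at most $k$ elements. Hence there is $S$ with $\#S=k$ such that $C'\subset O_S(z)$ or $C\subset O_S(z')$. Writing $z(C)$ for the lower corner of $C$, we get
\[
a(H)^2\le2\sum_{\#S=k}\ \sum_{C\subset H}D(C)\,a\big(H\cap O_S(z(C))\big).
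\]
Since $D(C)$ is $\FF_{z(C)}$-measurable and $z(C)\le z(C)^S$,
\begin{equation}\label{half}
E\,a(H)^2\le2\sum_{\#S=k}\ \sum_{C\subset H}E\Big(D(C)\,E_{z(C)^S}\,a\big(H\cap O_S(z(C))\big)\Big).
\end{equation}

{\bf Step 2.} We bound the conditional expectations in (\ref{half}) by a variable which depends on neither $C$ nor $H$. Fix $S$ with $\#S=k$. For $j\le l\le n$, let $\mathcal R_l$ be the family of grid boxes $R$ with vertices in $G_{l+1}^d$ and $\ell(R)\le\delta_l$. By (\ref{card}), $\#\mathcal R_l\le2^{2dp_l}$. Put
\[
V^S_l=\max_{R\in\mathcal R_l}a^S(R),\qquad Z^S=\max_{z\in G_n^d}E_z\sum_{l=j}^nV^S_l .
\]
By (\ref{union}), $\|V^S_l\|_2\le\|V^S_l\|_{p_l}\le4^db_k(l)$. Thus (\ref{cairoli}) and Lemma \ref{moments} give $\|Z^S\|_2\le c\rho_j$.

Let $H\in\mathcal H^i_j$ and $z\in G_n^d$. Put $P_j=\emptyset$, and $P_l=H\cap O_S(\lceil z\rceil_l)$ for $j<l\le n+1$. These sets increase with $l$, and $P_{n+1}=H\cap O_S(z)$. The set $P_{j+1}$ is empty or belongs to $\mathcal R_j$. For $j<l\le n$, the difference $P_{l+1}\setminus P_l$ is covered by the sets
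\[
P_{l+1}\cap\{x:x_m\le\lceil z_m\rceil_l\},\qquad m\notin S,
\]
each of which is empty or belongs to $\mathcal R_l$. All the boxes $R$ just listed lie in $O_S(z)$, so their lower corners $y$ satisfy $y^S\ge z^S$. Hence $E_{z^S}a(R)=E_{z^S}a^S(R)$, and
\[
E_{z^S}\,a(H\cap O_S(z))\le d\,E_{z^S}\sum_{l=j}^nV^S_l\le d\,Z^S .
\]

{\bf Step 3.} We insert the last bound in (\ref{half}) and sum over $H$. This gives
\[
\sum_{H\in\mathcal H^i_j}E\,a(H)^2\le2d\sum_{\#S=k}E\big(a((0,1]^d)Z^S\big)\le c\rho_j\|a((0,1]^d)\|_2 .
\]
For $j=0$ the only slab is $(0,1]^d$, and we obtain the first inequality in (\ref{en}). The second one then follows.
\end{proof}

\subsection{Passage to the limit}

\begin{theorem}\label{exist}
Assume \textnormal{(F4)}, and let $X$ be a weak submartingale satisfying \textnormal{(H1)}. Then there is a continuous adapted increasing process $A$, unique up to indistinguishability, such that $X-A$ is a weak martingale. Moreover, $\|A_\one\|_2\le c\rho_0$. In particular, this holds under \textnormal{(H2)} and \textnormal{(\ref{dini})}.
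\end{theorem}
\begin{proof}
{\bf Step 1.} We construct $A$. Let $G=\bigcup_jG_j$, and write $a_n$ for the sums $a$ built on $G_n$. For $z\in G^d$ the variables $a_n((\zero,z])$ are defined for large $n$. They are $\FF_z$-measurable and, by (\ref{en}), bounded in $L^2$. Along a subsequence they converge weakly in $L^2$, for all $z\in G^d$, to $\FF_z$-measurable variables $A_z$. Clearly $A_z=0$ if some coordinate of $z$ vanishes. For every box $R=(y,z]$ with vertices in $G^d$, the increment $A(R)$ is the weak limit of $a_n(R)$. By (\ref{add}),
\begin{equation}\label{ident}
A(R)\ge0,\qquad E_yA(R)=D(R).
\end{equation}
By weak lower semicontinuity of the norm, (\ref{en}) holds for all $j$ with $A$ in place of $a$.

Let $\eta_j$ be the maximum of $A(H)$ over $H\in\mathcal H^1_j\cup\dots\cup\mathcal H^d_j$. The sequence $\{\eta_j\}$ is nonincreasing and $E\eta_j^2\le c\rho_0\rho_j\to0$, so $\eta_j\to0$ a.s. If $z,z'\in G^d$ and $\max_i|z_i-z'_i|\le\delta_j$, then, changing one coordinate at a time, we get $|A_z-A_{z'}|\le2d\eta_j$. Therefore $A$ extends to a continuous process on $T$ with nonnegative increments, which is an increasing process. It is adapted, because each point of $T$ is a limit from below of points of $G^d$.

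{\bf Step 2.} We extend (\ref{ident}) to an arbitrary box $R=(y,z]$. For large $j$, let $R_j$ be the largest box in $R$ with vertices in $G_j^d$. The hyperplanes containing its faces cut $R$ into at most $3^d$ boxes, and all of them except $R_j$ have a side shorter than $\delta_j$. By (\ref{add}) and (\ref{ident}),
\[
\|D(R)-E_yA(R_j)\|_2=\|D(R)-E_yD(R_j)\|_2\le3^d\theta_j\to0 .
\]
By continuity and dominated convergence, $A(R_j)\to A(R)$ in $L^2$. Thus $X-A$ is a weak martingale.

{\bf Step 3.} We prove uniqueness. Let $\beta$ be a continuous nondecreasing integrable process on $[u,v]$, adapted to a filtration $\{\GG_t\}$, with $\beta_u=0$. We recall the classical fact that
\begin{equation}\label{dol}
\sum_mE(\beta_{t_{m+1}}-\beta_{t_m}\mid\GG_{t_m})\to\beta_v\quad\mbox{in }L^1
\end{equation}
as the mesh of the partition $\{t_m\}$ tends to zero. Indeed, if $\beta$ is bounded, then by orthogonality the squared $L^2$ distance between the two sides is at most $E\sum_m(\beta_{t_{m+1}}-\beta_{t_m})^2$, which tends to zero. In general, replacing $\beta$ by $\beta\wedge K$ changes the $L^1$ distance by at most $2E(\beta_v-K)^+$.

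Let $B$ be a continuous adapted increasing process such that $X-B$ is a weak martingale. We show by induction on $\#S$ that
\begin{equation}\label{uniq}
E_{y^S}B(R)=E_{y^S}A(R)\quad\mbox{for all boxes }R=(y,z].
\end{equation}
For $S=\emptyset$ both sides equal $D(R)$. Let $i\in S$, and let $R_I$ have the same meaning as in Lemma \ref{moments}. We apply (\ref{dol}) to $\beta_t=B(R_{(y_i,t]})$ and $\GG_t=\FF^i_t$, and then apply $E_{y^S}$. This gives
\[
E_{y^S}B(R)=\lim\sum_mE_{y^S}E^i_{t_m}B(R_{(t_m,t_{m+1}]})\quad\mbox{in }L^1,
\]
and likewise for $A$. By (F4) and (\ref{uniq}) for $S\setminus\{i\}$, the sums for $A$ and $B$ coincide. This proves (\ref{uniq}). For $S=\{1,\dots,d\}$ it says that $B(R)=A(R)$, so $B=A$ by continuity. The last assertion of the theorem follows from Remark \ref{series}.
\end{proof}

\section{Bounded potentials without a decomposition}\label{sec4}

In this section $W^1,\dots,W^d$ are independent standard Brownian motions, and $\FF_z$ is generated by the null sets and the variables $W^i_t$, $t\le z_i$, $1\le i\le d$. This filtration satisfies (F4). We fix a modulus $\varphi$. Until Theorem \ref{counter} we assume that $d=2k$ and $\varphi(1)=1$.

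\subsection{Construction of the potential}

Let $m_n$ be the largest of the numbers $1,3^{-1},3^{-2},\dots$ which does not exceed $\varphi(3^{-n})$. Then $m_0=1$, $m_n\to0$ and
\begin{equation}\label{mn}
\varphi(3^{-n})/3<m_n\le\varphi(3^{-n}).
\end{equation}
By concavity, $\varphi(r/3)\ge\varphi(r)/3$, so $m_n$ equals $m_{n-1}$ or $m_{n-1}/3$. We call the level $n\ge1$ random in the first case and deterministic in the second.

We define families $\QQ_n$ of triadic cubes of side $3^{-n}$, starting from $\QQ_0=\{(0,1]^d\}$. Cut $P\in\QQ_{n-1}$ into $3^d$ equal cubes and index them by $e\in\{0,1,2\}^d$. Here $e_i=0,1,2$ refers to the first, middle and last third of the $i$-th side. The children of $P$ are
\begin{enumerate}
\item[(a)] the three cubes with $e_1=\dots=e_d$, if $n$ is deterministic,
\item[(b)] the $2^k$ cubes with $(e_{2\nu-1},e_{2\nu})\in\{(0,2),(2,0)\}$ for $\nu=1,\dots,k$, if $n$ is random.
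\end{enumerate}
The family $\QQ_n$ consists of the children of all cubes of $\QQ_{n-1}$.

Next we attach coins to the cubes of random levels. Let $n$ be random, $2^j\le n<2^{j+1}$, and let $Q\in\QQ_n$. Denote by $Q^\circ$ the ancestor of $Q$ in $\QQ_{2^j-1}$, and by $\pi_\nu$ the projection onto the coordinates $2\nu-1,2\nu$. The labels of $Q$ are the $k$ triples
\[
\lambda=(Q^\circ,\nu,\pi_\nu Q),\qquad\nu=1,\dots,k .
\]
Different cubes may share a label. A label determines the level $n$ and the coordinate $i(\lambda)\in\{2\nu-1,2\nu\}$ in which $Q$ occupies the last third of its parent. It also determines the middle third $K(\lambda)$ of that side of the parent.

If $i(\lambda)=i(\lambda')$, then $K(\lambda)$ and $K(\lambda')$ are equal or disjoint. This is clear for labels of the same level. If $\lambda$ has level $n$ and $\lambda'$ a higher one, then $K(\lambda')$ lies in a side of a cube of $\QQ_n$. That side is a first or a last third, so it is disjoint from $K(\lambda)$. Each level has finitely many labels. We can therefore choose nonempty intervals $(u_\lambda,v_\lambda]\subset K(\lambda)$ which are pairwise disjoint for labels with the same coordinate. Put
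\[
\varepsilon_\lambda=\mathbf 1\{W^{i(\lambda)}_{v_\lambda}>W^{i(\lambda)}_{u_\lambda}\},\qquad N^\lambda_z=E_z\varepsilon_\lambda .
\]
The $\varepsilon_\lambda$ are independent fair coins. The process $N^\lambda$ is a Brownian martingale in the single variable $z_{i(\lambda)}$, and we take its continuous version. It has values in $[0,1]$ and equals $1/2$ if $z_{i(\lambda)}\le u_\lambda$. By independence of Brownian increments, for every finite set $\Lambda$ of labels,
\begin{equation}\label{prod}
E_z\prod_{\lambda\in\Lambda}\varepsilon_\lambda=\prod_{\lambda\in\Lambda}N^\lambda_z .
\end{equation}

For $Q\in\QQ_n$, let $\Lambda(Q)$ be the set of all labels of $Q$ and of its ancestors, and let
\[
w(Q)=m_n\prod_{\lambda\in\Lambda(Q)}\varepsilon_\lambda .
\]
For all other triadic cubes we put $w(Q)=0$. If $y$ is the lower corner of $Q$ and $\lambda\in\Lambda(Q)$, then $v_\lambda\le y_{i(\lambda)}$. Hence $w(Q)$ is $\FF_y$-measurable. Let $\alpha_n$ be the random measure which spreads the mass $w(Q)$ uniformly over $Q$, for each $Q\in\QQ_n$.

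\begin{lemma}\label{box}
Let $0\le r\le n$, and let $R$ be a box with lower corner $y$.
\begin{enumerate}
\item[\textnormal{(i)}] If $R$ is a triadic cube of side $3^{-r}$, then $E_y\alpha_n(R)=w(R)$.
\item[\textnormal{(ii)}] If $\ell(R)\le3^{-r}$, then $E_y\alpha_n(R)\le2m_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $R\notin\QQ_r$, both sides vanish. Let $R\in\QQ_r$, and let $Q\in\QQ_n$ be a descendant of $R$. For $\lambda\in\Lambda(Q)\setminus\Lambda(R)$ the interval $K(\lambda)$ lies in the corresponding side of $R$, so $N^\lambda_y=1/2$. A random level thus multiplies the number of descendants by $2^k$, and by (\ref{prod}) it multiplies $E_yw(Q)$ by $2^{-k}$. For a deterministic level the factors are $3$ and $1/3$. This proves (i).

(ii) The box $R$ is covered by at most two slabs $H=\{x:x_i\in I\}$, where $I$ is a triadic interval of length $3^{-r}$. Fix one of them and put
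\[
\Sigma_s=\sum_{Q\in\QQ_s,\ Q\cap R\cap H\ne\emptyset}\ \prod_{\lambda\in\Lambda(Q)}N^\lambda_y .
\]
Then $\Sigma_0\le1$ and, by (\ref{prod}), $E_y\alpha_n(R\cap H)\le m_n\Sigma_n$.

Let $s$ be random and $P\in\QQ_{s-1}$. A child of $P$ is obtained by choosing, for each $\nu$, one of two squares in $\pi_\nu P$, and each of these squares carries one label. Let $\kappa_\nu$ be the sum of $N^\lambda_y$ over those of the two squares which meet $\pi_\nu R$. If at most one does, then $\kappa_\nu\le1$. If both do, then $R$ meets the first third of each side of $\pi_\nu P$ in the corresponding coordinate. In that case $y_{2\nu-1}$ and $y_{2\nu}$ lie to the left of the middle thirds, and $\kappa_\nu=\frac12+\frac12$. The total contribution of the children of $P$ to $\Sigma_s$ is at most $\prod_\nu\kappa_\nu\le1$ times the contribution of $P$ to $\Sigma_{s-1}$. Thus $\Sigma_s\le\Sigma_{s-1}$.

Let $s$ be deterministic. If $s\le r$, then at most one child of each cube meets $H$, so again $\Sigma_s\le\Sigma_{s-1}$. If $s>r$, then $\Sigma_s\le3\Sigma_{s-1}=(m_{s-1}/m_s)\Sigma_{s-1}$. Altogether $\Sigma_n\le m_r/m_n$, which proves (ii).
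\end{proof}

\begin{proposition}\label{pot}
There is a continuous potential $U$ with $0\le U\le2$ and $U_\zero=1$ such that the drift $D$ of $(-1)^dU$ satisfies $D(R)\le6\varphi(\ell(R))$ for all boxes $R$, and $D(Q)=w(Q)$ for all triadic cubes $Q$.
\end{proposition}
\begin{proof}
Write $|\cdot|$ for volume. By (\ref{prod}), the continuous adapted process
\[
U^n_z=m_n\sum_{Q\in\QQ_n}\frac{|Q\cap(z,\one]|}{|Q|}\prod_{\lambda\in\Lambda(Q)}N^\lambda_z
\]
is a version of $E_z\alpha_n((z,\one])$. It vanishes if some $z_i=1$. By Lemma \ref{box} with $r=0$, we have $U^n_\zero=1$ and $0\le U^n\le2$.

Let $n\ge r$, and let $z^*$ be obtained from $z$ by rounding each coordinate up to a multiple of $3^{-r}$. The set $(z^*,\one]$ is a union of triadic cubes of side $3^{-r}$ with lower corners $\ge z$. By Lemma \ref{box}(i), $E_z\alpha_n((z^*,\one])$ does not depend on $n$. The rest of $(z,\one]$ is covered by at most $d$ boxes with lower corner $z$ and shortest side at most $3^{-r}$. By Lemma \ref{box}(ii) and continuity,
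\[
\sup_{z\in T}|U^n_z-U^r_z|\le2d\,m_r\quad\mbox{a.s.}
\]
Hence $U^n$ converges uniformly to a continuous adapted process $U$.

For a box $R$ with lower corner $y$, inclusion and exclusion gives $(-1)^dE_yU^n(R)=E_y\alpha_n(R)$. Therefore $D(R)=\lim_nE_y\alpha_n(R)\ge0$, and $U$ is a potential. Lemma \ref{box}(i) shows that $D(Q)=w(Q)$. Finally, if $3^{-r-1}<\ell(R)\le3^{-r}$, then by Lemma \ref{box}(ii) and (\ref{mn}),
\[
D(R)\le2\varphi(3^{-r})\le6\varphi(3^{-r-1})\le6\varphi(\ell(R)).\qedhere
\]
\end{proof}

\subsection{Extinction and sharpness of the integral condition}

Let $\Omega_n$ be the event that $w(Q)=0$ for all $Q\in\QQ_n$. These events increase with $n$.

\begin{proposition}\label{ext}
If \textnormal{(\ref{dini})} fails, then $P(\Omega_n)\to1$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We identify a branching process. Put $\mu_j=m_{2^j-1}$. Among the levels $2^j\le n<2^{j+1}$, let $h_j$ be deterministic and $n_j=2^j-h_j$ random. For $P\in\QQ_{2^j-1}$, let $\xi(P)$ be the number of descendants $Q\in\QQ_{2^{j+1}-1}$ of $P$ such that $\varepsilon_\lambda=1$ for all $\lambda\in\Lambda(Q)\setminus\Lambda(P)$.

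The variable $\xi(P)$ involves only labels whose first entry is $P$. Hence the variables $\xi(P)$, for all $P$ and $j$, are independent. Their law depends only on $j$, and we denote by $\xi_j$ a variable with this law. Thus the cubes $P\in\QQ_{2^j-1}$ with $w(P)>0$ form generation $j$ of a branching process, and $E\xi_j=3^{h_j}=\mu_j/\mu_{j+1}$.

{\bf Step 2.} We estimate $L_j=E\xi_j/P(\xi_j>0)$. Fix one of the $3^{h_j}$ sequences of choices at the deterministic levels. A descendant of $P$ is then described by $k$ binary words of length $n_j$, one for each $\nu$. Its new labels with second entry $\nu$ correspond to the nonempty prefixes of the $\nu$-th word. They do not depend on the other words, and different prefixes give different labels.

Consequently, one of these descendants is counted in $\xi(P)$ if and only if each of $k$ independent Galton--Watson processes with binomial $(2,\frac12)$ offspring survives $n_j$ generations. By Lemma \ref{branch} with $\mu\equiv1$ and $L\equiv4/3$, each does so with probability at most $(1+n_j/6)^{-1}$. Hence
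\[
P(\xi_j>0)\le3^{h_j}(1+n_j/6)^{-k},\qquad L_j-1\ge(n_j/6)^k .
\]

{\bf Step 3.} By Lemma \ref{branch}, it remains to check that $\sum_jn_j^k\mu_{j+1}=\infty$. By (\ref{mn}) and Remark \ref{series} with $b=3$, we have $\sum_j2^{kj}\mu_{j+1}=\infty$. If $n_j<2^{j-1}$, then $\mu_{j+1}\le3^{-h_j}<3^{-2^{j-1}}$, so these $j$ contribute a finite amount to the last series. For all other $j$ we have $n_j^k\ge2^{-k}2^{kj}$.
\end{proof}

\begin{theorem}\label{counter}
Let $d\ge2$, and let $\varphi$ be a modulus for which \textnormal{(\ref{dini})} fails. Then the filtration of $W^1,\dots,W^d$ carries a bounded continuous potential $U$ with $U_\zero>0$ such that $X=(-1)^dU$ has the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] $X$ satisfies \textnormal{(H2)}.
\item[\textnormal{(ii)}] If $B$ is an increasing process, adapted or not, and $E_yB(R)\le D_X(R)$ for all boxes $R=(y,z]$, then $B=0$.
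\end{enumerate}
In particular, $X$ has no Doob--Meyer decomposition.
\end{theorem}
\begin{proof}
By scaling, it is enough to treat the case $\varphi(1)=1$.

{\bf Step 1.} Let $d=2k$. We take the potential of Proposition \ref{pot} divided by $6$, so that (i) holds. Let $B$ be as in (ii), and let $Q$ be a triadic cube with lower corner $y$. Since $\{w(Q)=0\}\in\FF_y$,
\[
E\big(B(Q)\mathbf 1_{\{w(Q)=0\}}\big)\le E\big(D_X(Q)\mathbf 1_{\{w(Q)=0\}}\big)=0 .
\]
The triadic cubes of side $3^{-n}$ partition $(0,1]^d$. Hence $B_\one=0$ a.s.\ on $\Omega_n$, and by Proposition \ref{ext}, $B=0$.

{\bf Step 2.} Let $d=2k+1$. Let $U'$ be the potential of Step 1 in the first $2k$ coordinates, with drift $D'$, and put $U_{(z',t)}=(1-t)U'_{z'}$. Since $W^d$ is independent of the other Brownian motions,
\[
D_X(R'\times I)=|I|\,D'(R').
\]
This is nonnegative and at most $\varphi(\ell(R'))$. It is also at most $|I|\le\varphi(|I|)$. So $U$ is a potential and (i) holds. The argument of Step 1, applied to the boxes $Q\times(0,1]$, gives (ii).

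{\bf Step 3.} If $X-A$ were a weak martingale for an increasing process $A$, then $A=0$ by (ii). This is impossible, because $D_X((\zero,\one])=U_\zero>0$.
\end{proof}

\begin{corollary}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[\textnormal{(i)}] A modulus $\varphi$ satisfies \textnormal{(\ref{dini})} if and only if, for every filtration satisfying \textnormal{(F4)}, every weak submartingale satisfying \textnormal{(H2)} has a Doob--Meyer decomposition.
\item[\textnormal{(ii)}] Under \textnormal{(F4)}, a weak submartingale of class \textnormal{(D)} need not have a Doob--Meyer decomposition, even if it is bounded and continuous.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) combines Theorems \ref{exist} and \ref{counter}. For $\beta>0$ the function $\varphi(r)=(\beta+1+\log\frac1r)^{-\beta}$ is a modulus, and it satisfies (\ref{dini}) exactly when $\beta>k$. Theorem \ref{counter} with $\beta=k$ gives (ii).
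\end{proof}

\begin{remark}
Theorem \ref{counter} also holds for the filtration of a Brownian sheet $\mathbb W$ over the parameter set $[1,2]^d$. Let $W^i_t=\mathbb W_{\one+t\mathbf e_i}-\mathbb W_\one$, where $\mathbf e_i$ is the $i$-th unit vector. These are independent Brownian motions. Their paths up to the times $z_i$ are measurable with respect to the $\sigma$-field of the sheet at $\one+z$, and their later increments are jointly independent of it. So the drift of $X$ is the same in both filtrations, and the proof of (ii) is unchanged.
\end{remark}

\begin{remark}\label{noF4}
Condition (F4) cannot be omitted from Theorem \ref{exist}. Let $d=2$, and let $\varphi$ be any modulus with $\varphi(1)=1$ and $\varphi(r)/r\to\infty$ as $r\to0$. Let $\zeta<1$ be a random variable with $P(\zeta>u)=(1-u)/\varphi(1-u)$ for $0\le u<1$, and let $\{\GG_u\}$ be the completed natural filtration of $\mathbf 1_{\{\zeta>u\}}$. Then $M_u=\mathbf 1_{\{\zeta>u\}}/P(\zeta>u)$ is a martingale on $[0,1)$. Put $M_u=0$ for $u\ge1$, and
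\[
\FF_{(s,t)}=\GG_{s+t},\qquad X_{(s,t)}=(1-s-t)^+M_{s+t}.
\]
For a box $R$ with lower corner $(s,t)$ we have $D_X(R)=M_{s+t}\,|\{x:(x,1-x)\in R\}|$. The last factor is at most $\ell(R)\wedge(1-s-t)^+$, so (H2) holds by concavity of $\varphi$. On $\{\zeta\le1-1/n\}$ every square of the grid of mesh $1/n$ has zero drift. Since $X_\zero=1$, the argument of Theorem \ref{counter} shows that $X$ has no Doob--Meyer decomposition.
\end{remark}

\end{document}
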